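\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}

\title{Consistency and convergence rates of maximum likelihood \\ estimation under total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bivariate distribution is totally positive of order two if its conditional distributions increase in likelihood ratio order. M\"osching and D\"umbgen introduced the nonparametric maximum likelihood estimator under this constraint. It has no tuning parameter, but it has not been known whether it is consistent. We prove that it is, for every totally positive distribution in the plane, with a distribution-free polynomial rate. The result follows from a deterministic inequality and covers ties, singular components and fixed designs. In dimension $d \geq 3$ we obtain consistency whenever the mutual information is finite. If the copula density is bounded away from zero and infinity, then, up to logarithmic factors and without smoothness assumptions, the squared Hellinger error is $O_P(n^{-4/(d+4)})$ for $d \leq 4$, which is optimal, and $O_P(n^{-2/d})$ for $d \geq 5$. The proofs treat the log-density as an integral of monotone functions over thresholds, a form that also appears in the distributional single index model. \\[0.5em]
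\textbf{Keywords} \ likelihood ratio order, total positivity, distributional regression, nonparametric maximum likelihood
\end{abstract}

\section{Introduction} \label{sec:introduction}
Suppose that one wants to estimate a distribution on $\R^d$, $d \geq 2$, whose coordinates are known to be positively dependent. A classical way to express this is to require that its density is multivariate totally positive of order two (MTP$_2$), that is,
\begin{equation} \label{eq:mtp2}
	f(x)f(x') \leq f(x \wedge x')f(x \vee x') \quad \text{for all } x, x',
\end{equation}
with coordinatewise minimum and maximum \citep{KarlinRinott1980}. For positive $f$ this says that $\log f$ is supermodular, and in auction theory the property is called affiliation \citep{MilgromWeber1982}. For $d = 2$ one writes TP$_2$, and no density is needed: a distribution $\PP$ is TP$_2$ if
\begin{equation} \label{eq:tp2}
	\PP(A_1 \times B_2)\,\PP(A_2 \times B_1) \leq \PP(A_1 \times B_1)\,\PP(A_2 \times B_2)
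\end{equation}
for all Borel sets with $A_1 < A_2$ and $B_1 < B_2$ elementwise. This holds if and only if the conditional distribution of the second coordinate increases with the first in likelihood ratio order \citep{DuembgenMoesching2023}. Total positivity is therefore also a model for distributional regression. It contains the generalized linear models with one covariate and increasing mean, and it strengthens the stochastic order constraint of isotonic distributional regression \citep{HenziZiegelGneiting2021}.

\citet{MoeschingDuembgen2024} proposed to maximize the empirical likelihood over all TP$_2$ distributions. They proved existence and uniqueness of the maximizer and gave a convergent algorithm. To our knowledge, consistency of this estimator has not been established, under any assumptions on a continuous distribution. The available asymptotic theory concerns other problems or other estimators. \citet{Dykstra1995} and \citet{Westling2023} treat two samples, where the problem reduces to isotonic regression. \citet{DuembgenMoesching2023} show that a TP$_2$ distribution closest to the empirical one in Kuiper norm is consistent, but leave its computation open. \citet{Huetter2020} assume a H\"older continuous density on the unit square that is bounded away from zero and infinity. Their sieve estimator, which works on a regular grid, satisfies
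\begin{equation} \label{eq:old_rate}
	\int (\hat{f}_n^{1/2} - f^{1/2})^2 = O_P(n^{-2/3})
\end{equation}
up to logarithmic factors when $f$ is Lipschitz, and they note that their proofs do not extend directly to $d \geq 3$. \citet{Robeva2021} study maximum likelihood when log-concavity is imposed in addition.

The unrestricted estimator is harder to analyze. It has up to $n^d$ parameters, its density may vanish at some points and be of order $n^{d-1}$ at others, and the model is not closed under mixtures. For some TP$_2$ distributions the population log-likelihood is infinite. We obtain three results. For $d = 2$, the estimator is uniformly consistent over the whole model. For bounded copula densities, it attains the rate \eqref{eq:old_rate} without a sieve and without smoothness, and it is rate optimal also for $d = 3, 4$, in each case up to logarithmic factors. For every $d$, it is consistent if the mutual information is finite.

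Our approach shares a representation with \citet{BalabdaouiHenziLooser2023}. In their work on the distributional single index model, the unknown is a bivariate monotone function $F$, and the class of all such functions is too large for the usual entropy argument. They observe that their loss depends on $F$ through integrals over thresholds such as
\begin{equation} \label{eq:slices}
	h(x,y) = \int_{[y,\infty)} F(\alpha^{\top}x, t) \, dQ(t),
\end{equation}
and they handle these by discretizing $t$ and using monotonicity in the index at each threshold. A totally positive log-density has the same form. Indeed, a smooth function $\theta$ on $[0,1]^2$ is supermodular if and only if $\theta(x,y) = \theta(x,1) + \int_y^1 F(x,t)\,dt$ with $F(\cdot,t)$ non-increasing for all $t$. In higher dimensions there is such a representation in every coordinate. We use this representation, but none of their bounds. The additional work lies in the regions where the representation degenerates, because the estimator vanishes or concentrates near a curve.

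Section \ref{sec:estimation} defines the estimator. Section \ref{sec:rates} contains the convergence rates and Section \ref{sec:unbounded} the result for unbounded densities. Open questions are collected in Section \ref{sec:discussion}, and the proofs are in Appendix \ref{sec:proofs}. We write $\mu f = \int f \, d\mu$, and $\|f\|_1$, $\|f\|_2$ for norms with respect to Lebesgue measure on $[0,1]^d$. The observations have empirical distribution $\PP_n$ and empirical distribution function $F_n$. Constants $C$ may change from line to line and depend only on $d$ and, where it is in force, on the bound in Assumption \ref{assp:bounded}. Expectations of suprema are outer expectations.

\section{Estimation} \label{sec:estimation}
Let $X_1, \dots, X_n \in \R^d$ have coordinates $X_{ij}$. Define the grid $\G = \prod_{j=1}^d \{X_{1j}, \dots, X_{nj}\}$, and let $\nu_n$ be the product of the $d$ marginals of $\PP_n$. A distribution on $\G$ has an MTP$_2$ mass function if and only if its density with respect to $\nu_n$ is MTP$_2$. The nonparametric maximum likelihood estimator is
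\[
	\hat{p}_n \in \operatorname{argmax}\{\PP_n \log f \colon f \text{ is MTP}_2 \text{ on } \G, \ \nu_n f = 1\}.
\]
We write $\hat{\theta}_n = \log \hat{p}_n$, $\hat{\PP}_n = \hat{p}_n\nu_n$, and $\hat{F}_n$ for the distribution function of $\hat{\PP}_n$. For $d = 2$ this is the estimator of \citet{MoeschingDuembgen2024}, and its conditional distribution functions $\hat{F}_n(y \mid x)$ are their regression estimator. All our results hold for any maximizer.

\begin{proposition} \label{prop:basic}
A maximizer exists, and it has the following properties.
\begin{itemize}
	\item[(i)] $\PP_n\hat{\theta}_n \geq \PP_n \log f - \log \nu_n f$ for every non-zero MTP$_2$ function $f$ on $\G$.
	\item[(ii)] $\PP_n\varphi \leq \hat{\PP}_n\varphi$ for every supermodular $\varphi\colon \G \to \R$, and $\PP_n\hat{\theta}_n = \hat{\PP}_n\hat{\theta}_n$.
	\item[(iii)] $\hat{\PP}_n$ and $\PP_n$ have the same marginals, and $\hat{F}_n \geq F_n$.
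\end{itemize}
\end{proposition}

Existence follows from compactness, and (i) from the definition. For (ii), insert $f = \hat{p}_ne^{t\varphi}$ and $f = \hat{p}_n^{\,t}$ in (i), and differentiate at $t = 0+$ and at $t = 1$. Part (iii) follows from (ii), since functions of one coordinate and indicators of lower orthants are supermodular.

To define $\hat{p}_n$ off the grid, we set $\hat{p}_n(x) = \hat{p}_n(\lceil x \rceil)$. Here $\lceil x \rceil$ rounds each coordinate up to the next grid value, or to the largest grid value if there is no next one.

\section{Convergence rates} \label{sec:rates}

\subsection{Assumptions}
The result for the bivariate distribution function needs no assumption other than \eqref{eq:tp2}. For the density we consider distributions with continuous marginals. The estimator is equivariant under strictly increasing transformations of the coordinates, so we may take these marginals to be uniform. Their product is then the Lebesgue measure $\nu$ on $[0,1]^d$, and $\hat{p}_n$ estimates the copula density. The estimator itself does not use knowledge of the marginals.

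\begin{assumption} \label{assp:model}
The observations are independent with distribution $\PP$ and distribution function $F$. The marginals of $\PP$ are uniform on $[0,1]$, and $\PP$ has a Borel measurable MTP$_2$ density $p\colon [0,1]^d \to [0,\infty)$.
\end{assumption}

\begin{assumption} \label{assp:bounded}
There is a constant $\bar{p} < \infty$ such that $1/\bar{p} \leq p \leq \bar{p}$.
\end{assumption}

The density $p$ may be discontinuous, and no bound is imposed on the estimator.

\subsection{Convergence rate for the distribution function}
Our first theorem is deterministic.

\begin{theorem} \label{thm:stability}
Let $X_1, \dots, X_n$ be any points in $\R^2$, let $F$ be the distribution function of any TP$_2$ distribution, and set $\delta_n = \|F_n - F\|_{\infty}$. Then, with a universal constant $C$,
\[
	\|\hat{F}_n - F\|_{\infty} \leq C\,\delta_n^{1/8}\{\log(e/\delta_n)\}^{1/2},
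\]
where the right-hand side is zero if $\delta_n = 0$.
\end{theorem}

Hence the estimator is consistent whenever the empirical distribution function is, for instance for stationary ergodic data. The theorem plays the role of the lemma of \citet{Marshall1970} for the Grenander estimator, and of the H\"older continuity of log-concave projections proved by \citet{BarberSamworth2021}.

\begin{corollary} \label{cor:universal}
Let $d = 2$ and $n \geq 2$.
\begin{itemize}
	\item[(i)] For independent observations from any TP$_2$ distribution, $\|\hat{F}_n - F\|_{\infty} \to 0$ almost surely, and $\E\|\hat{F}_n - F\|_{\infty} \leq Cn^{-1/16}(\log n)^{1/2}$.
	\item[(ii)] Let $X_i = (x_i, Y_i)$ with fixed $x_i$ and independent $Y_i \sim F(\cdot \mid x_i)$, where $F(\cdot \mid x)$ increases with $x$ in likelihood ratio order. Then
	\[
		\E \sup_{y \in \R} \frac{1}{n}\sum_{i=1}^n \{\hat{F}_n(y \mid x_i) - F(y \mid x_i)\}^2 \leq Cn^{-1/16}(\log n)^{1/2}.
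	\]
\end{itemize}
\end{corollary}

The proof of Theorem \ref{thm:stability} uses that $\hat{\PP}_n$ has maximal entropy among the distributions with the marginals of $\PP_n$ whose distribution function is at least $F_n$. It is thus an $I$-projection in the sense of \citet{Csiszar1975}. Its entropy need not converge, because the estimator overfits wherever the true distribution is concentrated near a curve. We therefore cut the square at two places where little mass crosses the diagonal, leave the estimator essentially unchanged outside the cuts, and compare entropies on a finite set of thresholds between them.

\subsection{Convergence rate for the density}
Let $r_n = n^{-4/(d+4)}$ for $d \leq 4$, and $r_n = n^{-2/d}$ for $d \geq 5$.

\begin{theorem} \label{thm:hellinger}
Under Assumptions \ref{assp:model} and \ref{assp:bounded}, both for $\mu = \nu_n$ and for $\mu = \nu$,
\[
	\int (\hat{p}_n^{1/2} - p^{1/2})^2 \, d\mu = O_P\big(r_n(\log n)^{5d+3}\big).
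\]
\end{theorem}

\begin{corollary} \label{cor:conditional}
For $d = 2$, under the same assumptions, the conditional distribution functions satisfy
\[
	\frac{1}{n}\sum_{i=1}^n \sup_{y \in \R}|\hat{F}_n(y \mid X_{i1}) - F(y \mid X_{i1})|^2 = O_P\big(n^{-2/3}(\log n)^{13}\big).
\]
\end{corollary}

\begin{remark}
For $d \leq 4$ the exponent in Theorem \ref{thm:hellinger} is optimal, because the classical lower bound for twice differentiable densities applies. Let $\chi \neq 0$ be smooth and supported in $(0,1)$, with $\int\chi = 0$ and $|\chi|, |\chi'| \leq 1/2$. For $\omega_z \in \{0,1\}$, $z \in \{0, \dots, k-1\}^d$, let
\[
	p_{\omega}(x) = 1 + \eta\Big\{\sum_{i<j}(x_i - \tfrac12)(x_j - \tfrac12) + k^{-2}\sum_z \omega_z\prod_j \chi(kx_j - z_j)\Big\}.
\]
The marginals are uniform. The term in braces has bounded gradient and mixed derivatives at least $3/4$, so $p_{\omega}$ is MTP$_2$ for small $\eta$. Changing one $\omega_z$ gives a squared Hellinger distance of order $k^{-4-d}$. Assouad's lemma \citep[Section 2.7]{Tsybakov2009} with $k \asymp n^{1/(d+4)}$ then yields the lower bound $n^{-4/(d+4)}$ for the risk of any estimator.
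\end{remark}

We now introduce the function class behind Theorem \ref{thm:hellinger} and state the two results on which its proof rests. Let
\[
	\cS = \{g\colon [0,1]^d \to [0,1], \text{ supermodular and non-decreasing in each coordinate}\}.
\]
For $g \in \cS$, let $Q_j(t)$ be the value of $g$ at the point with $j$th coordinate $t$ and all other coordinates $1$. For $t < t'$, the slice
\begin{equation} \label{eq:slice}
	x_{-j} \mapsto g(t', x_{-j}) - g(t, x_{-j}) \quad \text{is non-decreasing, with values in } [0, Q_j(t') - Q_j(t)].
\end{equation}
This is the structure \eqref{eq:slices} in every coordinate, with a measure $Q_j$ that depends on $g$. Define
\[
	\|f\|_{\cA} = \inf\{a \geq 0\colon f = a(g_1 - g_2) \text{ for some } g_1, g_2 \in \cS\}.
\]
Since $\cS$ is convex and closed under products, this is a norm with $\|f\|_{\infty} \leq \|f\|_{\cA}$ and $\|f_1f_2\|_{\cA} \leq 2\|f_1\|_{\cA}\|f_2\|_{\cA}$. A function of one coordinate with supremum norm and total variation at most $1$ has norm at most $C$, and hence so has the indicator of any box. Let
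\[
	\omega_n(\delta) = n^{-2/d} + 1\{d \leq 4\}\,\delta^{1-d/4}n^{-1/2}.
\]

\begin{proposition} \label{prop:process}
Let Assumption \ref{assp:model} hold, and let $T \geq 1$ and $n \geq 2d$. Suppose that $\Phi\colon \R \times [0,1]^d \to \R$ is Borel measurable and $T$-Lipschitz in its first argument, that $\Phi(0,\cdot) = 0$, and that $\Phi(\cdot,x) = 0$ whenever $p(x) > T$. Write $\Phi_f(x) = \Phi(f(x),x)$. Then, for all $A, \delta > 0$,
\[
	\E \sup_{\|f\|_{\cA} \leq A, \ \|f\|_2 \leq A\delta}\big\{|(\PP_n - \PP)\Phi_f| + |(\nu_n - \nu)\Phi_f|\big\} \leq CT^2A(\log n)^{d+1}\omega_n(\delta).
\]
\end{proposition}

The function $\hat{\theta}_n$ may take the value $-\infty$, so its norm need not be finite. The next result shows that the norm is small on any box that is surrounded by well fitted observations. For a box $W \subseteq [0,1]^d$, define the orthants
\[
	O_j(W) = \{u \in [0,1]^d\colon u_j \geq x_j \text{ and } u_k \leq x_k \text{ for all } k \neq j \text{ and all } x \in W\}, \quad j = 1, \dots, d.
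\]

\begin{proposition} \label{prop:regularity}
Suppose that there are no ties in any coordinate, and let $s \geq 0$. If each of $O_1(W), \dots, O_d(W)$ contains an observation $X_i$ with $\hat{\theta}_n(X_i) \geq -s$, then $\|\hat{\theta}_n1_W\|_{\cA} \leq C(s + \log n)$.
\end{proposition}

\begin{remark}
It would not be enough to use that the functions in $\cS$ are monotone. Already for $d = 2$, the entropy of monotone functions is of order at least $\varepsilon^{-2}$ \citep{GaoWellner2007}, and the resulting bound in Theorem \ref{thm:hellinger} would be no better than $n^{-1/2}$. As in \citet{BalabdaouiHenziLooser2023}, the gain comes from the integration over thresholds.
\end{remark}

\section{Unbounded densities} \label{sec:unbounded}
Assumption \ref{assp:bounded} excludes Gaussian distributions with non-zero correlations, and distributions whose support is not a product set. For $d = 2$ these are covered by Theorem \ref{thm:stability}. In general dimension, Propositions \ref{prop:process} and \ref{prop:regularity} give consistency under the sole condition that the population log-likelihood, which is the mutual information, is finite.

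\begin{theorem} \label{thm:consistency}
Let Assumption \ref{assp:model} hold, and suppose that $\int p\log p \, d\nu < \infty$. Then, in probability,
\[
	\int \min\{1, |\log(\hat{p}_n/p)|\} \, d\PP \to 0 \quad \text{and} \quad \|\hat{F}_n - F\|_{\infty} \to 0.
\]
\end{theorem}

\section{Discussion} \label{sec:discussion}
We have shown that maximum likelihood under total positivity is consistent for every bivariate distribution in the model, and that it is rate optimal up to logarithmic factors for bounded copula densities with $d \leq 4$. Several questions remain. We do not expect the exponent $1/8$ in Theorem \ref{thm:stability} or the powers of $\log n$ to be sharp. For $d \geq 3$, our results do not cover infinite mutual information. For $d \geq 5$, the rate $n^{-2/d}$ is only an upper bound. The same rate arises for convex least squares, where it can be attained and is suboptimal \citep{Kur2024}, and we do not know whether this also happens here. Pointwise limit distributions are unknown in every dimension.

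\appendix

\section{Proofs} \label{sec:proofs}
We use repeatedly that marginals of an MTP$_2$ function are MTP$_2$, and that so are its averages over the cells of a product of interval partitions. Both follow from Theorem 2.1 of \citet{KarlinRinott1980}: if non-negative functions satisfy $f_1(x)f_2(x') \leq f_3(x \wedge x')f_4(x \vee x')$, then $\mu f_1\,\mu f_2 \leq \mu f_3\,\mu f_4$ for every $\sigma$-finite product measure $\mu$.

\subsection{Proof of Theorem \ref{thm:stability}}
We begin with a lemma that is also needed for Theorem \ref{thm:consistency}.

\begin{lemma} \label{lem:chains}
Let $P$ be an absolutely continuous distribution on $[0,1]^d$, and let $A \leq P$ be a measure with density at most $T$. Split the cube into $k^d$ congruent cubic cells, and fix $j$ and $\eta > 0$. The union of the cells $W$ with $P(O_j(W)) \leq \eta$ has $A$-measure at most $dk^{d-1}\eta + dT/k$.
\end{lemma}

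\begin{proof}
Partition the cells into at most $dk^{d-1}$ chains, along which coordinate $j$ increases by $1/k$ and all other coordinates decrease by $1/k$ at each step. Let $W$ be the first cell of a chain with $P(O_j(W)) \leq \eta$. All later cells lie in $O_j(W)$, so the chain contributes at most $Tk^{-d} + \eta$.
\end{proof}

We also need two facts about matrices. First, let $A, B$ be matrices with equal row sums and equal column sums, and let $C_A, C_B$ be their cumulative sums in both indices. Summation by parts gives
\begin{equation} \label{eq:parts}
	\sum_{i,j}\varphi_{ij}(A_{ij} - B_{ij}) = \sum_{i,j}(C_A - C_B)_{ij}\nabla\varphi_{ij}, \qquad \nabla\varphi_{ij} = \varphi_{ij} + \varphi_{i+1,j+1} - \varphi_{i+1,j} - \varphi_{i,j+1},
\end{equation}
where the last row and column are omitted on the right. For supermodular $\varphi$ we have $\nabla\varphi \geq 0$. Second, for a non-zero TP$_2$ matrix $A$ and $\rho \in (0,1)$, define
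\[
	A^{\rho}_{ij} = \sum_{i',j'}A_{i'j'}\,\rho^{|i-i'|+|j-j'|}.
\]
This is a product of three TP$_2$ matrices and hence TP$_2$, by the Cauchy--Binet formula. It is positive, it satisfies $A^{\rho} \geq A$, and the ratio of adjacent entries lies in $[\rho, 1/\rho]$.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Fix $\delta > 3\delta_n$. It suffices to prove $\|\hat{F}_n - F_n\|_{\infty} \leq C\delta^{1/8}\{\log(1/\delta)\}^{1/2}$ when $\delta$ is smaller than a universal constant.

\medskip\noindent
\emph{Step 1: Reduction to copulas.} By a copula we mean a distribution $A$ on $[0,1]^2$ with uniform marginals, and $C_A$ is its distribution function. A distribution with finite support has a checkerboard copula. To obtain it, split each axis into consecutive intervals whose lengths are the marginal masses, and spread each atom uniformly over its rectangle. Let $R$ and $M$ be the checkerboard copulas of $\PP_n$ and $\hat{\PP}_n$. By Proposition \ref{prop:basic} (iii) they use the same rectangles, and $C_M \geq C_R$. The density of $M$ takes the values of $\hat{p}_n$, and $\|\hat{F}_n - F_n\|_{\infty} \leq \|C_M - C_R\|_{\infty}$.

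Collapsing the intervals of a fine partition of each axis to points, we approximate $F$ uniformly by a TP$_2$ distribution with finite support. Average the checkerboard copula of this distribution over the rectangles of $R$, and call the result $P$. It has a TP$_2$ density. Distribution functions of copulas are $1$-Lipschitz in each argument, and $C_R$ and $C_P$ are bilinear on the rectangles. For a sufficiently fine partition we therefore have
\[
	\|C_R - C_P\|_{\infty} \leq \delta.
\]

For a copula $S$ with bounded density $f$, let $H(S) = \int f\log f$. We claim that
\begin{equation} \label{eq:maxent}
	C_S \geq C_R \quad \text{implies} \quad H(M) \leq H(S).
\end{equation}
Regard $\hat{p}_n$ as a matrix and $\varphi = \log\hat{p}_n^{\rho}$ as a step function on the rectangles. By Proposition \ref{prop:basic} (ii), \eqref{eq:parts} and Jensen's inequality,
\[
	H(M) = \PP_n\hat{\theta}_n \leq R\varphi \leq S\varphi \leq H(S) + \log\int e^{\varphi}.
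\]
The last term tends to zero as $\rho \to 0$, which proves \eqref{eq:maxent}.

\medskip\noindent
\emph{Step 2: Choice of thresholds.} Let $\SE(s,t) = (s,1] \times [0,t]$ and $\NW(s,t) = [0,s] \times (t,1]$. Every copula $A$ satisfies
\begin{equation} \label{eq:quadrants}
	A(\SE(s,t)) = t - C_A(s,t), \qquad A(\NW(s,t)) = s - C_A(s,t).
\end{equation}
Set $w = \delta^{1/4}$ and $k = \lceil w^{-3}\rceil$. Let $\Delta$ be the maximum of $C_M - C_P$, attained at $(s_0,t_0)$. Since $C_M \geq C_R$, it suffices to show that $\Delta^2 \leq Cw\log(1/w)$, and we may assume $\Delta > w$.

The function $\kappa(s) = s - C_P(s,s)$ is continuous and vanishes at $0$ and $1$. By \eqref{eq:quadrants} it is at least $\Delta$ between $s_0$ and $t_0$. So there is an interval $I = (a,b]$ containing $s_0$ and $t_0$ with $\kappa(a) = \kappa(b) = w$ and $\kappa \geq w$ on $I$. Let $J_0 = [0,a]$ and $J_{k+1} = (b,1]$, and split $I$ into intervals $J_1, \dots, J_k$ of equal length. For a measure $A$, write $\bar{A}_{ij} = A(J_i \times J_j)$ and $h(A) = \sum_{i,j}\bar{A}_{ij}\log\bar{A}_{ij}$. With $|\cdot|_1$ the sum of absolute entries,
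\begin{equation} \label{eq:delta_tv}
	\Delta \leq |\bar{M} - \bar{P}|_1 + 2/k.
\end{equation}

\medskip\noindent
\emph{Step 3: Lower bound for $h(M)$.} Let $B = \bar{P}^{\rho}$ with $\rho = w$. Then $B \geq \bar{P}$ and $|B|_1 \leq 1 + Cw$. The non-negative numbers $\nabla\log B_{ij}$ sum to the mixed difference of $\log B$ over its four corners, which is at most $2(k+1)\log(1/w)$. Since $C_M - C_P \geq -\delta$, \eqref{eq:parts} gives
\[
	\sum_{i,j}\bar{M}_{ij}\log B_{ij} \geq \sum_{i,j}\bar{P}_{ij}\log B_{ij} - 2\delta(k+1)\log(1/w) \geq h(P) - Cw\log(1/w).
\]
Pinsker's inequality for $\bar{M}$ and $B/|B|_1$, the latter being within $Cw$ of $\bar{P}$, now yields
\begin{equation} \label{eq:lower}
	h(M) \geq h(P) + \tfrac12|\bar{M} - \bar{P}|_1^2 - Cw\log(1/w).
\end{equation}
In the remaining steps we construct a copula $S$ on the three blocks $J_0^2$, $I^2$ and $J_{k+1}^2$ to which \eqref{eq:maxent} applies.

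\medskip\noindent
\emph{Step 4: The middle block.} Let $f$ be the density of $P$. For $x > s$ and $y \leq t$ we have $f(s,t)f(x,y) \leq f(s,y)f(x,t)$. Integration gives $f(s,t)P(\SE(s,t)) \leq 1$, and likewise for $\NW$. For $(s,t) \in I^2$ one of these two quadrants has mass at least $w$, so $f \leq 1/w$ on $I^2$.

Let $\delta' = \delta + 2/k \leq 3w^3$, and let $A$ be the measure on $I^2$ with density
\[
	f(x,y)\Big(1 - \frac{\delta'}{P(\SE(x,y))} - \frac{\delta'}{P(\NW(x,y))}\Big)_+.
\]
If $(x,y) \in \SE(s,t)$, then $\SE(x,y) \subseteq \SE(s,t)$, and the same holds for $\NW$. Hence
\begin{equation} \label{eq:thinned}
	A(Z) \leq (P(Z) - \delta')_+ \quad \text{for } Z = \SE(s,t) \text{ and } Z = \NW(s,t).
\end{equation}
Apply Lemma \ref{lem:chains} to the restriction of $P$ to $I^2$, with $\lceil(w\eta)^{-1/2}\rceil$ cells per axis. It shows that the points of $I^2$ with $P(\SE(x,y)) \leq \eta$ have $P$-measure at most $C(\eta/w)^{1/2}$, and likewise for $\NW$. Taking $\eta = \delta'/u$ and integrating over $u \in (0,1)$, we obtain
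\begin{equation} \label{eq:removed}
	P(I^2) - A(I^2) \leq C(\delta'/w)^{1/2} \leq Cw.
\end{equation}

The marginals of $A$ are bounded by Lebesgue measure on $I$, and the two deficits have equal mass. Let $A'$ be the sum of $A$ and the comonotone coupling of the deficits, which is the extremal coupling for this purpose \citep{Tchen1980}. For $s,t \in [a,b]$, the comonotone coupling gives no mass to at least one of $\SE(s,t)$ and $\NW(s,t)$. Also, both $A'$ and $P$ give these two quadrants masses that differ by $t - s$. With \eqref{eq:thinned} it follows that
\begin{align*}
	A'(\SE(s,t)) &\leq \max\{A(\SE(s,t)), \, A(\NW(s,t)) + t - s\} \\
	&\leq \max\{P(\SE(s,t)) - \delta', \, 0, \, t - s\}.
\end{align*}
On $I^2$, define $S$ by averaging $A'$ over the cells $J_i \times J_j$. Let $s \geq t$ be in $I$, let $s^-$ be the left endpoint of the interval $J_i$ containing $s$, and let $t^+$ be the right endpoint of the one containing $t$. Then
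\[
	S(\SE(s,t) \cap I^2) \leq A'(\SE(s^-,t^+)) \leq \max\{P(\SE(s,t)) - \delta, \, 0, \, t^+ - s^-\}.
\]
The last entry is positive only if $s$ and $t$ lie in the same $J_i$. In that case it is at most $1/k$, while $P(\SE(s,t)) - \delta \geq w - 1/k - \delta \geq 1/k$. In all cases the maximum is therefore at most $R(\SE(s,t))$.

\medskip\noindent
\emph{Step 5: The outer blocks.} Let $g$ be the density of $M$, and define
\[
	\alpha(x) = \int_a^1 g(x,y)\,dy, \qquad \beta(y) = \int_a^1 g(x,y)\,dx, \qquad x,y \in J_0.
\]
These functions are at most $1$, and both integrate to $m = a - C_M(a,a) \leq w + \delta \leq 2w$. On $J_0^2$, give $S$ the density $g + e$, where $e(x,y) = \alpha(x)\beta(y)/m$, and $e = 0$ if $m = 0$. This has uniform marginals on $J_0$. For $t \leq s \leq a$, the mass of $e$ in $\SE(s,t)$ is at most $\int_0^t\beta$, so
\[
	S(\SE(s,t) \cap J_0^2) \leq M(\SE(s,t)) \leq R(\SE(s,t)).
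\]
For $m > 0$, convexity gives $(g+e)\log(g+e) \leq g\log\{g/(1-m)\} + e\log(e/m)$. Since $e \leq 1/m$ and $M(J_0^2) \leq 1 - m$, we get
\begin{equation} \label{eq:outer}
	\int_{J_0^2}(g+e)\log(g+e) \leq \int_{J_0^2}g\log g + Cw\log(1/w).
\end{equation}
Define $S$ on $J_{k+1}^2$ in the same way, with the square reflected through its center.

\medskip\noindent
\emph{Step 6: Upper bound for $h(M)$.} Now $S$ is a copula with bounded density. For $s \geq t$, the quadrant $\SE(s,t)$ meets a block only if $(s,t)$ lies in that block. Steps 4 and 5 and \eqref{eq:quadrants} thus give $C_S(s,t) \geq C_R(s,t)$ for $s \geq t$. The construction is symmetric in the two coordinates, so this also holds for $s \leq t$. By \eqref{eq:maxent}, $H(M) \leq H(S)$.

Use \eqref{eq:outer} on the two outer blocks. On every other cell $J_i \times J_j$, the density of $S$ is constant, and we apply Jensen's inequality to $M$. This gives
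\[
	{\sum}'\,\bar{M}_{ij}\log\frac{\bar{M}_{ij}}{|J_i||J_j|} \leq {\sum}'\,\bar{S}_{ij}\log\frac{\bar{S}_{ij}}{|J_i||J_j|} + Cw\log(1/w),
\]
where the sums omit $i = j \in \{0,k+1\}$. For the omitted indices $\bar{M}_{ii} \leq |J_i| = \bar{S}_{ii}$, so the term on the left is at most $|J_i|\log(1/|J_i|)$, which is the term on the right. Adding these terms and using that the marginals agree, we find $h(M) \leq h(S) + Cw\log(1/w)$.

The $P$-mass outside the three blocks is at most $4w$. Together with \eqref{eq:removed} this gives $|\bar{S} - \bar{P}|_1 \leq Cw$. If two probability vectors of length $N$ have $\ell_1$-distance $\varepsilon \leq 1/2$, their entropies differ by at most $\varepsilon\log(N/\varepsilon)$ \citep[Theorem 17.3.3]{CoverThomas2006}. With $N = (k+2)^2$ we conclude that
\[
	h(M) \leq h(P) + Cw\log(1/w).
\]
Combining this with \eqref{eq:lower} and \eqref{eq:delta_tv} gives $\Delta^2 \leq Cw\log(1/w)$.
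\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
In case (ii), let $F(x,y) = n^{-1}\sum_i 1\{x_i \leq x\}F(y \mid x_i)$. This distribution satisfies \eqref{eq:tp2}, as one sees by summing the likelihood ratio inequality over pairs of design points. In both cases the observations are independent and $\E F_n = F$. Quadrants form a Vapnik--Chervonenkis class, so $\E\delta_n \leq Cn^{-1/2}$. The bound of Theorem \ref{thm:stability} is at most $C(\delta_n + 1/n)^{1/8}(\log n)^{1/2}$. Jensen's inequality and the Glivenko--Cantelli theorem now give (i), and the same bound for $\E\|\hat{F}_n - F\|_{\infty}$ in case (ii).

Order the $x_i$, fix $y$, and let $e_i = \hat{F}_n(y \mid x_i) - F(y \mid x_i)$. This sequence is bounded by $1$, constant on groups of tied $x_i$, and of total variation at most $2$, since both terms are non-increasing. At the end of each group, the partial sum of the $e_i/n$ is a value of $\hat{F}_n - F$. Summation by parts gives $n^{-1}\sum_i e_i^2 \leq 3\|\hat{F}_n - F\|_{\infty}$.
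\end{proof}

\subsection{Proof of Theorem \ref{thm:hellinger}}
Almost surely there are no ties. By Proposition \ref{prop:basic} (iii), $\hat{p}_n$ then has average one on each set $\{z \in \G\colon z_j = t\}$, so that $\hat{\theta}_n \leq \Lambda := (d-1)\log n$. Define
\[
	\ell(x) = \begin{cases} e^x - 1, & x \leq 1, \\ ex - 1, & x > 1, \end{cases} \qquad \psi(x) = \ell(x) - (x \vee -2).
\]
Both functions are $e$-Lipschitz and vanish at $0$. Checking the ranges $x \leq -2$, $-2 \leq x \leq 1$ and $x \geq 1$ gives
\begin{equation} \label{eq:elementary}
	\ell(x) \leq e^x - 1, \qquad \psi(x) \geq \min(x^2,1)/15, \qquad (e^{x/2} - 1)^2 \leq \psi(x) + e^x - 1 - \ell(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hellinger}]
We first show that $\|\log p\|_{\cA} \leq C$. Dividing $p$ by its marginal integrals changes it only where some coordinate lies in a null set. We may therefore assume $\int p\,dx_{-j} = 1$ for all $x_j$, after enlarging $\bar{p}$. Write $\log p = g + \sum_j a_j(x_j)$, where $g$ vanishes on the edges of the cube through $0$. Then $g$ is supermodular, hence non-decreasing, and $g$ and the $a_j$ can be taken bounded by $C$. Moreover,
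\[
	e^{-a_j(x_j)} = \int \exp\Big\{g(x) + \sum_{k \neq j}a_k(x_k)\Big\}\,dx_{-j}
\]
is non-decreasing in $x_j$. So each $a_j$ is monotone, and the claim follows.

Set $t = r_n(\log n)^{4d+3}$ and $v = t/(\log n)^{d+1}$. Partition $(0,1)$ into the intervals $(2^{-i-1}, 2^{-i}]$, $i \geq 1$, and their mirror images, up to endpoints. Let $G$ be the union of those products $W$ of such intervals that have volume at least $v$. There are at most $C(\log n)^d$ of them, and $\nu(G^c) \leq Cv(\log n)^{d-1}$. Each orthant $O_j(W)$ has volume at least $\nu(W) \geq v$. By Chernoff's bound, with probability tending to one, all these orthants contain at least $nv/(2\bar{p})$ observations. We work on this event.

We localize by convexity, as in \citet{vandeGeer2002}. For $\lambda \in (0,1]$, let $\Delta_{\lambda} = \lambda(\hat{\theta}_n - \log p)$, and let $f_{\lambda}$ equal $\Delta_{\lambda}$ on $G$ and $0$ elsewhere. Proposition \ref{prop:basic} (i) gives $\PP_n\Delta_1 \geq 1 - \nu_n p = \nu_n\{p(e^{\Delta_1} - 1)\}$. Since $e^{\lambda x} - 1 \leq \lambda(e^x - 1)$, we have
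\begin{equation} \label{eq:basic}
	\PP_n\Delta_{\lambda} \geq \nu_n\{p(e^{\Delta_{\lambda}} - 1)\}
\end{equation}
for all $\lambda \in (0,1]$. Define the non-negative quantities
\begin{align*}
	D(\lambda) &= \PP_n(-\Delta_{\lambda} - 2)_+ + \PP\psi(f_{\lambda}), \\
	U(\lambda) &= \nu_n\{p(e^{f_{\lambda}} - 1 - \ell(f_{\lambda}))\} + \nu_n(pe^{\Delta_{\lambda}}1_{G^c}).
\end{align*}
Using $x = (x \vee -2) - (-x-2)_+$ and $\Delta_{\lambda} \leq \Lambda + \log\bar{p}$, we rearrange \eqref{eq:basic} to
\begin{equation} \label{eq:rearranged}
	D(\lambda) + U(\lambda) \leq (\PP_n - \PP)(f_{\lambda} \vee -2) - (\nu_n - \nu)\{p\,\ell(f_{\lambda})\} + \xi_n,
\end{equation}
where $\xi_n = (\Lambda + \log\bar{p})\PP_n(G^c) + \bar{p}\,\nu_n(G^c)$. Since $\E\nu_n(G^c) \leq \nu(G^c) + d^2/n$, we have $\E\xi_n \leq Cv(\log n)^d = o(t)$.

Suppose that $D(\lambda) \leq t$. Then each $O_j(W)$ contains an observation with $-\Delta_{\lambda} \leq 2 + 2\bar{p}t/v$. By Proposition \ref{prop:regularity}, $\|\lambda\hat{\theta}_n1_W\|_{\cA} \leq C(\log n)^{d+1}$. Summing over the boxes and using \eqref{eq:elementary}, we obtain
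\[
	\|f_{\lambda}\|_{\cA} \leq A := C(\log n)^{2d+1}, \qquad \|f_{\lambda}\|_2^2 \leq CA^2\,\PP\psi(f_{\lambda}) \leq CA^2t.
\]
Let $Z_n$ be the supremum, over all $f$ satisfying these two bounds, of
\[
	|(\PP_n - \PP)(f \vee -2)| + |(\nu_n - \nu)\{p\,\ell(f)\}| + |(\nu_n - \nu)\{p\,\psi(f)\}|.
\]
Proposition \ref{prop:process} with $T = e\bar{p}$ and the choice of $t$ give
\[
	\E Z_n \leq C(\log n)^{3d+2}\omega_n(Ct^{1/2}) = o(t).
\]
So $Z_n + \xi_n \leq t/2$ with probability tending to one. On this event, \eqref{eq:rearranged} shows that $D(\lambda) \leq t$ implies $D(\lambda) + U(\lambda) \leq t/2$. The function $\hat{\theta}_n$ is finite at the observations, and hence bounded on $G$ by Proposition \ref{prop:regularity}. Thus $D$ is continuous and tends to $0$ as $\lambda \to 0$. As it cannot take the value $t$, we have $D(1) < t$, and therefore $D(1) + U(1) \leq t/2$.

On $G$ we use the last inequality in \eqref{eq:elementary}, and on $G^c$ the bound $(\hat{p}_n^{1/2} - p^{1/2})^2 \leq \hat{p}_n + p$. This gives
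\[
	\nu_n(\hat{p}_n^{1/2} - p^{1/2})^2 \leq \nu_n\{p\,\psi(f_1)\} + U(1) + \xi_n \leq D(1) + U(1) + Z_n + \xi_n \leq t,
\]
which proves the claim for $\mu = \nu_n$.

For $\mu = \nu$, let $\Omega = \{\hat{p}_n > 4\bar{p}\}$. Outside $\Omega$ we have $(\hat{p}_n^{1/2} - p^{1/2})^2 \leq C\min(\Delta_1^2,1)$, so the integral over $\Omega^c$ is at most $CD(1) + C\nu(G^c) \leq Ct$. On $\Omega$ we have $\hat{p}_n/4 \leq (\hat{p}_n^{1/2} - p^{1/2})^2 \leq \hat{p}_n$, so $\nu_n(\hat{p}_n1_{\Omega}) \leq 4t$. With probability tending to one, all spacings of all coordinates are at most $2\log(n)/n$. Every set $\{x\colon \lceil x \rceil = z\}$ then has volume at most $C(\log n)^dn^{-d}$, and the integral over $\Omega$ is at most $C(\log n)^dt$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conditional}]
Let $\mu_n$ be the second marginal of $\PP_n$, and let $x = X_{i1}$. Then $\hat{F}_n(y \mid x) = \int_{[0,y]}\hat{p}_n(x,\cdot)\,d\mu_n$. By the Cauchy--Schwarz inequality, replacing $\hat{p}_n$ by $p$ changes this by at most
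\[
	C\Big\{\int \big(\hat{p}_n(x,\cdot)^{1/2} - p(x,\cdot)^{1/2}\big)^2 \, d\mu_n\Big\}^{1/2}.
\]
Since $\|\log p\|_{\cA} \leq C$, the total variation of $p(x,\cdot)$ is at most $C$ for all $x$. Replacing $\mu_n$ by Lebesgue measure therefore costs $O_P(n^{-1/2})$, uniformly in $x$ and $y$. Square, average over $i$, and apply Theorem \ref{thm:hellinger} with $\mu = \nu_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:process}}
We discretize the thresholds in \eqref{eq:slice} at all dyadic scales, using the tensor product Haar basis. For a level $l \in \{0,1,\dots\}^d$, let $\mathcal{B}_l$ be the partition of the cube into dyadic boxes $B = I_1 \times \dots \times I_d$ with $|I_j| = 2^{-(l_j-1)_+}$, and let $N_l$ be the number of these boxes. Let $h_{l,B}$ be the product over $j$ of the following functions of $x_j$: the indicator of $I_j$ if $l_j = 0$, and otherwise the indicator of the right half of $I_j$ minus that of the left half. Set
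\[
	c_{l,B}(f) = N_l\int fh_{l,B}, \qquad D_lf = \sum_{B \in \mathcal{B}_l}c_{l,B}(f)h_{l,B}.
\]
Each $D_l$ is an orthogonal projection, and the sum of $D_lf$ over $l \in \{0,\dots,K\}^d$ is the average of $f$ over dyadic cubes of side $2^{-K}$. When we treat a single level, we label the coordinates so that $l_1 \geq \dots \geq l_d$.

\begin{lemma} \label{lem:haar}
Let $g \in \cS$.
\begin{itemize}
	\item[(i)] $\sum_B|c_{l,B}(g)| \leq 2^{l_3 + \dots + l_d}$, and $\|D_lg\|_1 \leq CN_l^{-2/d}$.
	\item[(ii)] If $l_2 > J$, then $|D_lg|$ is bounded by a function that is constant on the dyadic cubes of side $2^{-J}$ and whose values on these cubes sum to at most $C2^{J(d-2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $l_2 \geq 1$. For $x' = (x_3,\dots,x_d)$, let $m_{x'}(I_1 \times I_2) \geq 0$ be the mixed increment of $g(\cdot,\cdot,x')$ over the closure of $I_1 \times I_2$. This is the increment over $I_2$ of the slice \eqref{eq:slice} that belongs to $I_1$, and it dominates the mixed increment over any smaller rectangle. Hence $|c_{l,B}(g)|$ is at most the average of $m_{x'}(I_1 \times I_2)$ over $x' \in I_3 \times \dots \times I_d$. By \eqref{eq:slice}, the sum of $m_{x'}(I_1 \times I_2)$ over $I_2$ is at most the increment of $Q_1$ over $I_1$, and the further sum over $I_1$ is at most $1$. This proves the first bound. If $l_2 = 0 < l_1$, then $|c_{l,B}(g)|$ is itself at most the increment of $Q_1$ over $I_1$, and $l = 0$ is trivial. The second bound follows because $2^{|l|-d} \leq N_l \leq 2^{|l|}$ and $l_1 + l_2 \geq 2|l|/d$, where $|l| = \sum_j l_j$.

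(ii) Let $W$ be a dyadic cube of side $2^{-J}$ with lowest vertex $a$ and highest vertex $b$. On $W$, write $g$ as an additive function plus a remainder that vanishes on the edges through $a$. The remainder is supermodular, hence non-decreasing, so it lies between $0$ and its value $V_W$ at $b$. Telescoping twice shows that $V_W$ is the sum, over $i < j$, of the mixed increment of $g$ in the coordinates $i$ and $j$, with each other coordinate $k$ fixed at $b_k$ if $k < i$ and at $a_k$ otherwise. For fixed $(i,j)$, these increments sum to at most $1$ over each two-dimensional layer of cubes. Thus $\sum_W V_W \leq C2^{J(d-2)}$.

Let $V$ be the function equal to $V_W$ on $W$. On $B \cap W$, the function $h_{l,B}$ integrates to zero in each of the coordinates $1$ and $2$, so it annihilates additive functions. Therefore $|c_{l,B}(g)|$ is at most the average of $V$ over $B$. Taking these averages amounts to averaging $V$ over the intervals $I_j$ with $l_j \leq J$. The resulting function is again constant on the cubes $W$, and it has the same integral as $V$.
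\end{proof}

\begin{lemma} \label{lem:rademacher}
Let $Z_1,\dots,Z_n$ be independent and identically distributed on $[0,1]^d$, with a density that is at most $T \geq 1$ on a Borel set $\Gamma$. Let $\varepsilon_i$ be independent random signs, and $R_nf = n^{-1}\sum_i\varepsilon_i1_{\Gamma}(Z_i)f(Z_i)$. For $n \geq 2$,
\[
	\E\sup_{\|f\|_{\cA} \leq 1, \ \|f\|_2 \leq \delta}|R_nf| \leq CT(\log n)^{d+1}\omega_n(\delta).
\]
\end{lemma}

\begin{proof}
Let $J = \lfloor d^{-1}\log_2 n\rfloor$ and $K = \lceil\log_2 n\rceil$. Consider at most $n^C$ sets, each of volume at most $2^d/n$. By Chernoff's bound, the largest number of points $Z_i \in \Gamma$ in one of these sets has expectation at most $CT\log n$. We call this the counting bound.

Expand $f$ over the levels $l \in \{0,\dots,K\}^d$. By \eqref{eq:slice}, the remainder of a function $g \in \cS$ at $x$ is at most the sum over $j$ of the increment of $Q_j$ over the dyadic interval of length $2^{-K}$ that contains $x_j$. The counting bound for the corresponding slabs shows that the remainder contributes at most $CT\log(n)/n$. There are at most $C(\log n)^d$ levels, so it remains to bound the contribution of each by $CT\omega_n(\delta)\log n$.

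If $N_l \leq n$, Bernstein's inequality gives $\E\max_B|R_nh_{l,B}| \leq CT(nN_l)^{-1/2}\log n$. By Lemma \ref{lem:haar} (i),
\[
	\sum_B|c_{l,B}(f)| = N_l\|D_lf\|_1 \leq CN_l\min(\delta, N_l^{-2/d}).
\]
Moreover, $(N_l/n)^{1/2}\min(\delta,N_l^{-2/d})$ is at most $\delta^{1-d/4}n^{-1/2}$ for $d \leq 4$, and at most $n^{-2/d}$ for $d \geq 5$.

If $N_l > n$, we bound the signs by $1$. For $l_2 \leq J$ we use Lemma \ref{lem:haar} (i) and the counting bound for $\mathcal{B}_l$. For $l_2 > J$ we use Lemma \ref{lem:haar} (ii) and the counting bound for the cubes of side $2^{-J}$. In both cases the contribution is at most $CT2^{J(d-2)}\log(n)/n \leq CTn^{-2/d}\log n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}]
We use symmetrization and the contraction inequality \citep[Theorem 4.12]{LedouxTalagrand1991}. The latter states that $\E\sup_u|\sum_i\varepsilon_i\phi_i(u_i)| \leq 2T\,\E\sup_u|\sum_i\varepsilon_iu_i|$ for $T$-Lipschitz functions with $\phi_i(0) = 0$. The bound for $\PP_n - \PP$ then follows from Lemma \ref{lem:rademacher} with $\Gamma = \{p \leq T\}$.

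For a bounded function $h$, the quantity $\nu_nh$ is the average of $h(X_{i_11},\dots,X_{i_dd})$ over all tuples $(i_1,\dots,i_d)$. Restricting the average to distinct indices changes it by at most $d^2\|h\|_{\infty}/n$. Following \citet{Hoeffding1963}, the restricted average is itself an average, over all permutations of the sample, of means over $\lfloor n/d\rfloor$ disjoint tuples. For each permutation, these tuples give independent points with distribution $\nu$. By Jensen's inequality it suffices to treat one permutation, and for this the first argument applies. Finally, $\|\Phi_f\|_{\infty} \leq TA$ and $1/n \leq \omega_n(\delta)$.
\end{proof}

The same representation shows that, for a single bounded function $h$,
\begin{equation} \label{eq:single}
	\E|(\nu_n - \nu)h| \leq C\|h\|_{\infty}n^{-1/2}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:regularity}}
\begin{proof}
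Write $\theta = \hat{\theta}_n$. Since $\theta \leq \Lambda$, \eqref{eq:mtp2} shows that both $\theta(z \wedge z')$ and $\theta(z \vee z')$ are at least $\theta(z) + \theta(z') - \Lambda$. Let $W' = \{\lceil x \rceil\colon x \in W\}$, which is a product of grid intervals, and fix $z \in W'$. Let $u^j$ be the given observation in $O_j(W)$. It is a grid point, so $u^j_j \geq z_j$ and $u^j_k \leq z_k$ for $k \neq j$. Since $\hat{p}_n$ has average one on the grid points with $j$th coordinate $z_j$, one of them, say $w^j$, has $\theta(w^j) \geq 0$. The point $u^j \wedge w^j$ is at most $z$ and agrees with $z$ in coordinate $j$. Hence $z = \bigvee_j(u^j \wedge w^j)$, and
\[
	\theta(z) \geq -L, \qquad L = ds + (2d-1)\Lambda.
\]

Next we bound the variation of $\theta$ along a line in $W'$, say $t \mapsto (t,y_2,\dots,y_d)$. For $Z \sim \hat{\PP}_n$ and $k = 2,\dots,d$, let $m_k(t,u)$ be the probability that $(Z_1,\dots,Z_k) = (t,y_2,\dots,y_{k-1},u)$. This function is TP$_2$. With $\pi_k(t) = m_k(t,y_k)/\sum_u m_k(t,u)$, the chain rule gives
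\[
	\theta(t,y_2,\dots,y_d) = \Lambda + \sum_{k=2}^d\log\pi_k(t).
\]
In particular $1/\pi_k \leq e^{L+\Lambda}$ on the line. Now $1/\pi_k = a_k + b_k$, where
\[
	a_k(t) = \sum_{u \geq y_k}\frac{m_k(t,u)}{m_k(t,y_k)} \geq 1, \qquad b_k(t) = \sum_{u < y_k}\frac{m_k(t,u)}{m_k(t,y_k)} \geq 0.
\]
By total positivity, $a_k$ is non-decreasing and $b_k$ is non-increasing. Changing one summand at a time shows that the variation of $\log(a_k + b_k)$ is at most the sum of the variations of $\log a_k$ and $\log(1 + b_k)$. Each of these is at most $L + \Lambda$. So $\theta$ has variation at most $2(d-1)(L+\Lambda)$ on the line.

On $W'$, write $\theta$ as an additive function plus a remainder that vanishes on the edges through the lowest point of $W'$. The remainder is supermodular, non-decreasing and bounded by $C(L+\Lambda)$. The additive components have supremum norm and variation at most $C(L+\Lambda)$. These properties are preserved under composition with the map that rounds $x$ to $\lceil x \rceil$ and then clips each coordinate to $W'$. The composition agrees with $\theta$ on $W$ and has norm at most $C(L+\Lambda)$. Multiplication by $1_W$ completes the proof.
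\end{proof}

\subsection{Proof of Theorem \ref{thm:consistency}}
\begin{proof}
Let $I = \PP\log p$, and note that $\PP|\log p| < \infty$. Let $p_m$ be the average of $p$ over dyadic cubes of side $2^{-m}$, which is bounded and MTP$_2$. By Proposition \ref{prop:basic} (i), the law of large numbers and \eqref{eq:single}, we have $\PP_n\hat{\theta}_n \geq \int p_m\log p_m - o_P(1)$ for each $m$. Since $p_m \to p$ almost everywhere, Fatou's lemma gives
\begin{equation} \label{eq:liminf}
	\PP_n\hat{\theta}_n \geq I - o_P(1).
\end{equation}

Let $k = \lfloor n^{1/(6d^2)}\rfloor$ and $T = k^{1/2}$, and split the cube into $k^d$ congruent cubic cells. Let $G$ be the union of the cells $W$ with $\PP(O_j(W)) > k^{-d}$ for all $j$, and let $\Gamma = G \cap \{1/T \leq p \leq T\}$. Lemma \ref{lem:chains}, applied to the restriction of $\PP$ to $\{p \leq T\}$, gives
\[
	\PP(\Gamma^c) \leq \PP(p > T) + C/T.
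\]
Since $\log n \leq C\log T$ for large $n$, and $\log p$ is integrable, it follows that $\Lambda\,\PP(\Gamma^c) \to 0$.

Proposition \ref{prop:basic} (i) with $f = 1$ gives $\PP_n\hat{\theta}_n \geq 0$, and hence $\PP_n(-\hat{\theta}_n)_+ \leq \Lambda$. With probability tending to one, every $O_j(W)$ with $W \subseteq G$ contains at least $nk^{-d}/2$ observations. One of them then has $\hat{\theta}_n \geq -2k^d\Lambda$, and Proposition \ref{prop:regularity} yields
\[
	\|\hat{\theta}_n1_G\|_{\cA} \leq Ck^{2d}\log n.
\]
Consider the three functions of $(u,x)$ given by
\[
	u1_{\Gamma}(x), \qquad p(x)\,\ell(u - \log p(x))1_{\Gamma}(x), \qquad (p(x) - e^u)_+1_{\Gamma}(x).
\]
They are $eT$-Lipschitz in $u$. After subtracting their values at $u = 0$, we apply Proposition \ref{prop:process} with $\delta = 1$. The resulting bound is at most $Ck^{2d+1}(\log n)^{d+2}n^{-1/d}$, which tends to zero. The subtracted functions are bounded by $CT\log(eT)$ and are covered by \eqref{eq:single}, as is $p1_{\Gamma}$. With $\Delta = \hat{\theta}_n - \log p$, we conclude that each of
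\[
	(\PP_n - \PP)(\hat{\theta}_n1_{\Gamma}), \quad (\nu_n - \nu)\{p\,\ell(\Delta)1_{\Gamma}\}, \quad (\nu_n - \nu)\{(p - \hat{p}_n)_+1_{\Gamma}\}, \quad \nu_n(p1_{\Gamma}) - 1
\]
tends to zero in probability.

The first of these statements and \eqref{eq:liminf} give
\[
	I - o_P(1) \leq \PP_n(\hat{\theta}_n1_{\Gamma}) + \Lambda\,\PP_n(\Gamma^c) = \PP(\Delta1_{\Gamma}) + I + o_P(1).
\]
The second and fourth, together with $p\,\ell(\Delta) \leq \hat{p}_n - p$, give
\[
	\PP\{\ell(\Delta)1_{\Gamma}\} \leq \nu_n\hat{p}_n - \nu_n(p1_{\Gamma}) + o_P(1) = o_P(1).
\]
Therefore $\PP\{(\ell(\Delta) - \Delta)1_{\Gamma}\} \leq o_P(1)$. Since $\ell(x) - x \geq \psi(x) \geq \min(x^2,1)/15$ and $\PP(\Gamma^c) \to 0$, the first claim follows.

The first claim implies that $\nu\{(p - \hat{p}_n)_+1_{\Gamma}\} = o_P(1)$. By the third and fourth statements above,
\[
	\nu_n|\hat{p}_n - p1_{\Gamma}| = 2\nu_n\{(p - \hat{p}_n)_+1_{\Gamma}\} + 1 - \nu_n(p1_{\Gamma}) = o_P(1).
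\]
For fixed $x$, \eqref{eq:single} shows that $\nu_n(p1_{\Gamma}1_{[0,x]}) \to F(x)$ in probability. Hence $\hat{F}_n(x) \to F(x)$ in probability. The convergence is uniform, because $F$ is continuous and $\hat{F}_n$ is monotone.
\end{proof}

\end{document}
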